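# Which noise models allow adaptive confidence sets for matrix completion?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study honest, rank-adaptive confidence sets for matrix completion when no entry is observed twice and the noise law is an unknown member of a given class. Such sets are known to exist when the variance is given, and not to exist in general otherwise. We identify the property of the class that decides the matter. Let $D$ be the expected sample size divided by the sum of the matrix dimensions. For every smooth parametric class, adaptation is possible up to rank $D^{\gamma}$, and the critical exponent is $0$, $1/2$ or $1$. It is $0$ if the class is tangent to the heat flow, $1/2$ if it is tangent only to other Lévy flows with bounded jumps, and $1$ otherwise. The constructions also apply to nonparametric classes and need only two moments. In particular, for noise of known shape and unknown variance, adaptive confidence sets exist for polynomially growing ranks if and only if the shape is not Gaussian.

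## 1 Introduction

Matrix completion asks for inference on a low rank matrix $M\in\mathbb R^{m_1\times m_2}$ from a few noisy entries. In the *Bernoulli model* the data are the pairs $(B_e,Y_e)$, where
$$Y_e=B_e(M_e+\epsilon_e),\qquad e\in[m_1]\times[m_2],\tag{1.1}$$
and the $B_e$ are i.i.d. Bernoulli variables with parameter $p=n/(m_1m_2)$, independent of the noise. Put $D=n/(m_1+m_2)$. A bounded matrix of rank $k$ can be estimated with mean squared error of order $k/D$ per entry, without knowledge of $k$ or of the noise law [13]. We ask when this accuracy can also be certified by a confidence set.

Carpentier, Klopp, Löffler and Nickl [5] showed that it can if the noise variance is known; see also [4]. For unknown variance they proved, in a range of parameters, that no set which is honest over rank $k$ adapts to a rank $k_0=o(\sqrt k)$. They suggested collecting repeated measurements as a remedy. Baraud [2] had found a similar obstruction for normal means. Both lower bounds use more than ignorance of the variance: the noise is Gaussian in [2], and in [5] the law of each error may depend on the corresponding entry of $M$. This leaves open what has to be known about the noise.

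*We show that an unknown variance is not in itself the obstruction. What matters is whether the noise class can absorb a small Gaussian convolution.*

The residuals of an estimator on fresh entries follow the noise law convolved with the empirical law of the estimation errors. Many tiny errors act like a Gaussian convolution, and a few large errors act like jumps. We prove that errors of the first kind can be hidden in a matrix of any growing rank, whereas errors of the second kind can be counted as long as the rank is polynomially smaller than $\sqrt D$. This yields a classification of all smooth parametric noise models (Theorem 2.4). It also shows that among scale families with finite variance only the Gaussian one rules out adaptation at every polynomial rank (Corollary 2.5).

A special role of the Gaussian law has been observed in other problems. Mackey, Syrgkanis and Zadik [16] and Jin, Mackey and Syrgkanis [12] found that it limits higher-order robustness in the partially linear model. Comparing the second derivative of a density with the nuisance scores is classical in mixture problems [7, 9], and a related comparison appears in [19]. Estimation of the scale of noise of known shape is studied in [3, 10]. These works do not address rank-adaptive confidence sets. The entrywise intervals of [8, 18] require incoherence and a lower bound on the nonzero singular values, neither of which is assumed here.

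Section 2 states the classification and Section 3 supplies a preliminary estimator. Section 4 constructs the confidence sets and Section 5 gives the lower bounds. After conclusions in Section 6, the proofs occupy Sections 7 and 8.

### 1.1 Notation & assumptions

Write $d=m_1+m_2$, so that $D=n/d$.

**Assumption 1.1.** The $\epsilon_e$ are i.i.d. with an unknown law $F$ from a known class $\mathcal F$. Every law in $\mathcal F$ is centred and has variance at most $U^2$. Moreover $d\log^2d\le n\le m_1m_2$.

We often use $D\le p\min(m_1,m_2)$ and $n^{-1/2}\le 1/D$. As in [5], $\mathcal A(a,k)$ denotes the matrices of rank at most $k$ with entries bounded by $a$. Put
$$\ell(A,A')=\frac{\|A-A'\|_F^2}{m_1m_2},\qquad |\mathcal C|^2=\sup_{A,A'\in\mathcal C}\ell(A,A').$$
The characteristic function of a law $\nu$ is $\varphi_\nu$. We regard it as an element of the real Hilbert space $\mathcal H$ of complex functions with norm
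$$\|g\|_w^2=\int|g(t)|^2(1+t^2)^{-4}\,dt .$$
Note that $\|t^j\|_w<\infty$ for $j\le3$. We write $[y]_K$ for $y$ clipped to $[-K,K]$. The constants $c,C,D_0$ may change from line to line. They never depend on $n,m_1,m_2,k,M$ or on the true $F\in\mathcal F$. Confidence sets may be randomised.

## 2 Noise classes and adaptive confidence sets

**Definition 2.1.** A confidence set $C_n$ is *honest* at level $\alpha$ for $\mathcal A(a,k)$ if $\mathbb P_{M,F}(M\in C_n)\ge1-\alpha$ for all $M\in\mathcal A(a,k)$ and $F\in\mathcal F$. It is *adaptive* if, for the same $M$ and $F$,
$$\mathbb P_{M,F}\Big(|C_n|^2>C\,\frac{\operatorname{rank}(M)\vee1}{D}\Big)\le\alpha .$$
The class $\mathcal F$ *admits the exponent* $\gamma$ if, for all $a>0$ and $\alpha\in(0,1)$, honest and adaptive sets exist whenever $k\le D^\gamma$, with one constant $C$ for all $n,m_1,m_2$.

For $b>0$ let $\mathcal N_b$ be the set of centred laws on $[-b,b]$. Let $\mathcal N_0$ be the set of centred normal laws.

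**Definition 2.2.** The class $\mathcal F$ satisfies $(S_b)$ if there are $\kappa,v_0>0$ such that
$$\|\varphi_\nu\varphi_F-\varphi_{F'}\|_w\ge\kappa\operatorname{Var}(\nu)$$
for all $F,F'\in\mathcal F$ and all $\nu\in\mathcal N_b$ with $\operatorname{Var}(\nu)\le v_0$.

Thus $(S_0)$ says that adding a little Gaussian noise leads out of the class at first order. No parametrisation is needed.

*Example.* Let $\mathcal F$ consist of all centred laws on $[-U,U]$ with variance $\sigma^2\ge\sigma_-^2>0$ and a given excess kurtosis $\kappa_0$. The functional $\int x^4-(3+\kappa_0)(\int x^2)^2$ vanishes on $\mathcal F$. At $F*\nu$, with $v=\operatorname{Var}(\nu)$, it equals
$$\int x^4\,d\nu-2\kappa_0\sigma^2v+O(v^2).$$
By Fourier inversion, integrals of a smooth compactly supported function are Lipschitz in $\|\cdot\|_w$. Truncating $x^2$ and $x^4$ smoothly far enough out costs nothing for bounded $\nu$, and $o(v)$ for normal $\nu$. Hence $(S_0)$ holds if $\kappa_0\neq0$, and every $(S_b)$ holds if $\kappa_0<0$.

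For a probability measure $\Lambda$ on $\mathbb R$ define the Lévy exponent
$$\Psi_\Lambda(t)=\int\frac{\mathrm e^{\mathrm itx}-1-\mathrm itx}{x^2}\,\Lambda(dx),$$
where the integrand is $-t^2/2$ at $x=0$. The point mass $\delta_0$ corresponds to the heat flow, and mass away from zero corresponds to jumps.

**Definition 2.3.** Let $\Theta\subset\mathbb R^q$ be open, and let $F_\vartheta$, $\vartheta\in\Theta$, be centred laws with locally bounded variances and characteristic functions $\varphi_\vartheta$.

- The family is *regular* if $\vartheta\mapsto\varphi_\vartheta\in\mathcal H$ is injective and $C^1$, with injective derivative.
- A regular family is *smooth* if it has positive densities $f_\vartheta$ and every $\vartheta_0$ has a neighbourhood $V$ such that $\Phi(\vartheta,x)=f_\vartheta(\cdot-x)/f_{\vartheta_0}$ is a $C^4$ map from $V\times\mathbb R$ to $L^2(F_{\vartheta_0})$.
- A compactly supported $\Lambda$ is *tangent* at $\vartheta$ if $\Psi_\Lambda\varphi_\vartheta=h\cdot\nabla\varphi_\vartheta$ for some $h\in\mathbb R^q$.

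Let $\gamma^*$ be the supremum of the exponents $\gamma\in[0,1)$ admitted by $\{F_\vartheta:\vartheta\in\Theta_0\}$ for every compact $\Theta_0\subset\Theta$.

**Theorem 2.4.** *For every smooth family,*
$$\gamma^*=\begin{cases}0&\text{if }\delta_0\text{ is tangent at some point},\\[2pt] 1/2&\text{if }\delta_0\text{ is nowhere tangent, but another }\Lambda\text{ is tangent at some point},\\[2pt] 1&\text{if no }\Lambda\text{ is tangent at any point.}\end{cases}$$
*In the last case adaptation is possible up to rank $cD$. The existence statements hold for all regular families.*

All three cases occur. The family $N(0,\sigma^2)$ has $\gamma^*=0$. The sum of a standard normal variable and a centred Poisson variable of unknown intensity has $\nabla\varphi_\vartheta=\Psi_{\delta_1}\varphi_\vartheta$, and hence $\gamma^*=1/2$. (Smoothness follows by taking the conditional expectation, given the sum, of the likelihood ratio of the two summands.) The logistic scale family has $\gamma^*=1$, by the next result.

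**Corollary 2.5.** *Let $\xi$ have any fixed law with mean zero and variance one. Let $\mathcal F$ consist of the laws of $\sigma\xi$, $\sigma\in[\sigma_-,\sigma_+]$, where $0<\sigma_-<\sigma_+$.*

1. *If $\xi$ is Gaussian, then $\mathcal F$ admits no positive exponent.*
2. *If $\xi$ is not Gaussian, then $\mathcal F$ admits every exponent $\gamma<1/2$.*
3. *If $\xi$ is sub-Gaussian but not Gaussian, or if $\mathbb E\mathrm e^{s|\xi|}=\infty$ for some $s$, then honest and adaptive sets exist for all $k\le cD$.*

Part 3 covers every bounded law, as well as the Laplace and logistic laws and the Student laws with finite variance.

## 3 Minimax matrix completion

We need a preliminary estimator under two moments. It is a variant of singular value thresholding [6, 13].

**Proposition 3.1.** *Under Assumption 1.1, suppose that the entries are sampled at rate $p/2$. There is an estimator $\tilde M$, computed from one singular value decomposition, with $\|\tilde M\|_\infty\le a$ and the following property. Whenever $\|M\|_\infty\le a$, with probability at least $1-\alpha$,*
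$$\ell(\tilde M,M)\le C(a,U,\alpha)\,\frac{\operatorname{rank}(M)\vee1}{D}.$$

If $p\le1/2$ and $k\le D$, the rate $k/D$ is minimax for *every* noise law. To see this, let $m_1\le m_2$ and form $k$ groups of $\lfloor1/p\rfloor$ identical rows, with independent entries $\pm a$. Each of these $km_2$ signs is unobserved with probability at least $1/4$, so the Bayes risk is at least $a^2k/(16D)$. In particular, ranks of order $D$ mark the end of consistent estimation.

## 4 Existence of adaptive confidence sets

Split all positions into sets $G_1,G_2$ by independent fair coins. For $l=1,2$, the observations outside $G_l$ form a Bernoulli sample at rate $p/2$. Let $\hat M^l$ be the estimator of Proposition 3.1 computed from them, at level $\alpha/10$. Define $\hat M_e=\hat M^l_e$ for $e\in G_l$.

For an observed position $e\in G_l$ let $R_e=Y_e-\hat M_e^l$. Put
$$\hat\varphi_l(t)=\frac1{p|G_l|}\sum_{e\in G_l}B_e\mathrm e^{\mathrm itR_e},\qquad \hat\mu_l=\frac1{p|G_l|}\sum_{e\in G_l}B_eR_e,$$
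$$\hat T_l=\inf_{F'\in\mathcal F}\big\|\mathrm e^{-\mathrm i\hat\mu_lt}\hat\varphi_l-\varphi_{F'}\big\|_w,\qquad Q_l=\hat T_l+\hat\mu_l^2+1/D .$$
The statistic $\hat T_l$ measures how well the residuals fit the noise class, in the manner of Epps and Pulley [11].

If $D$ is below a constant $D_0$, we take for $C_n$ the set of all matrices bounded by $a$, which satisfies Definition 2.1. The formulas below apply when $D\ge D_0$.

### 4.1 Classes that absorb neither Gaussian noise nor jumps

**Theorem 4.1.** *Let Assumption 1.1 and $(S_{4a})$ hold. There are $c,C>0$ such that, for all $k\le cD$,*
$$C_n=\{A:\ \ell(A,\hat M)\le C(Q_1+Q_2)\}$$
*is honest and adaptive for $\mathcal A(a,k)$.*

### 4.2 Classes that do not absorb Gaussian noise

Under $(S_0)$ alone, the statistic $\hat T_l$ may miss rare large errors. The low rank of the error matrix allows us to count those separately, with no knowledge of the noise law beyond the bound $U$.

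**Proposition 4.2.** *Fix $0\le\gamma<1/2$, $\delta>0$ and $\alpha\in(0,1)$, and put $\eta=(1/2-\gamma)/4$. Let $G$ be a fixed set of at least $m_1m_2/4$ positions, and let $\Delta\in\mathcal A(2a,\lfloor2D^\gamma\rfloor)$. Under Assumption 1.1, suppose that we observe $B_e$ and $B_eR_e$ for $e\in G$, where $R_e=\Delta_e+\epsilon_e$. There is a statistic $\hat\pi$ such that, for $D\ge D_0$, with probability at least $1-\alpha$,*
$$\frac{\#\{e\in G:|\Delta_e|>\delta\}}{m_1m_2}\le\hat\pi+CD^{-\eta}\ell(\Delta,0),\qquad \hat\pi\le C\big(\ell(\Delta,0)+1/D\big).$$

Now replace each $\hat M^l$ by a nearest point of $\mathcal A(a,k)$ before forming $\hat M$ and the residuals. This multiplies its loss by at most four. Let $\hat\pi_l$ be the statistic of Proposition 4.2 for the residuals on $G_l$, at level $\alpha/10$.

**Theorem 4.3.** *Let Assumption 1.1 and $(S_0)$ hold, and let $\gamma<1/2$. There are $\delta,C>0$ such that, for all $k\le D^\gamma$,*
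$$C_n=\Big\{A:\ \ell(A,\hat M)\le C\big(Q_1+Q_2+\hat\pi_1+\hat\pi_2+\ell(\hat M^1,\hat M^2)\big)\Big\}$$
*is honest and adaptive for $\mathcal A(a,k)$.*

## 5 Non-existence of adaptive confidence sets

In this section $m_1=m_2=m\to\infty$. The class $\mathcal F$ contains a neighbourhood of $\vartheta_0$ in a smooth family, and $C_n$ is any confidence set that is honest at level $\alpha$ for $\mathcal A(a,k)$.

**Theorem 5.1.** *Suppose that $\delta_0$ is tangent at $\vartheta_0$, that $1\le k\le\sqrt m$, and that*
$$\rho^2=o\big(\min\{\sqrt k\,m/n,\ n^{-1/4}\}\big).$$
*Then $\liminf\mathbb P_{0,\vartheta_0}(|C_n|^2\ge\rho^2)\ge1-2\alpha$.*

For $\alpha<1/3$ this excludes adaptation as soon as $k\to\infty$ and $n/m^{4/3}\to\infty$. The rate $\sqrt k\,m/n$ and the signal prior used in the proof come from [5]. Here the errors remain identically distributed and stay within the given family.

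**Theorem 5.2.** *Suppose that some $\Lambda$ supported in $[-a,a]$ is tangent at $\vartheta_0$. Let $n=m^2$ and $k\le m$, and let $L\to\infty$ satisfy $L^4m/k^2\to0$. Then*
$$\liminf\mathbb P_{0,\vartheta_0}\big(|C_n|^2\ge L/(4m)\big)\ge1-2\alpha.$$

Here $D=m/2$. So for $\alpha<1/3$ adaptation fails whenever $k/\sqrt D\to\infty$.

## 6 Conclusions

Neither repeated measurements nor a known variance are necessary for adaptive confidence sets in matrix completion. It suffices that the noise class does not absorb small Gaussian convolutions. For smooth parametric classes this condition is also necessary for adaptation at polynomially growing ranks, and Theorem 2.4 gives the critical exponent in every case.

Our errors are identically distributed, so there is no conflict with [5]. We do not address the question raised there of the exact testing rate for their noise class. The exponent $\gamma^*$ is a worst case over sampling rates, and in the intermediate case sparser sampling may allow a larger one. We also leave open the endpoint $\gamma=1/2$, and whether a set with the properties of Theorem 4.3 can be computed in polynomial time.

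## 7 Proofs

### 7.1 Proof of Theorem 4.1

Let $\Delta^l=M-\hat M^l$ and $\ell_l=\ell(\hat M^l,M)$. By Hoeffding's inequality and Proposition 3.1, with probability at least $1-3\alpha/10$,
$$|G_l|\ge m_1m_2/4,\qquad \ell_l\le C(\operatorname{rank}(M)\vee1)/D,\qquad l=1,2.\tag{7.1}$$

Fix $l$ and condition on the partition and on the data outside $G_l$. Then $\Delta^l$ is fixed, and the pairs $(B_e,\epsilon_e)$, $e\in G_l$, keep their joint law. Let $\nu_l$ be the empirical law of $(\Delta^l_e)_{e\in G_l}$. Denote its mean by $\mu_l$, its variance by $v_l$ and its centred version by $\nu_l^0$. Then
$$v_l+\mu_l^2\le4\ell_l,\qquad \ell(\hat M,M)\le\sum_{l}(v_l+\mu_l^2).\tag{7.2}$$

The variables $\hat\varphi_l(t)$ and $\hat\mu_l$ have means $\varphi_{\nu_l}(t)\varphi_F(t)$ and $\mu_l$. Their variances are at most $C/n$, uniformly in $t$. Put
$$T_l=\inf_{F'\in\mathcal F}\|\varphi_{\nu_l^0}\varphi_F-\varphi_{F'}\|_w .$$
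By the triangle inequality,
$$|\hat T_l-T_l|\le\|\hat\varphi_l-\varphi_{\nu_l}\varphi_F\|_w+\|t\|_w|\hat\mu_l-\mu_l|.$$
Markov's inequality therefore gives $|\hat T_l-T_l|+|\hat\mu_l-\mu_l|\le Cn^{-1/2}$ with probability at least $1-\alpha/10$. Taking $F'=F$ shows $T_l\le v_l\|t^2\|_w/2$. Since $n^{-1/2}\le1/D$, we obtain
$$T_l+\mu_l^2\le CQ_l,\qquad Q_l\le C(\ell_l+1/D).\tag{7.3}$$

For $k\le cD$ with $c$ small, (7.1) and (7.2) give $v_l\le v_0$. As $\nu_l^0\in\mathcal N_{4a}$, condition $(S_{4a})$ yields $v_l\le T_l/\kappa$. Coverage now follows from (7.2) and the first inequality in (7.3). The diameter bound follows from the second inequality and (7.1). ∎

### 7.2 Proof of Proposition 4.2

Put $r=\lfloor2D^\gamma\rfloor$, $\rho^2=\ell(\Delta,0)\vee D^{-1}$, $\beta=\rho D^{-2\eta}$ and $s=2/\eta$. We shall restrict to five events, each of probability at least $1-\alpha/5$ when the constants are large.

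**Step I: Exceptional rows and columns.** The singular value decomposition gives $\Delta_{ij}=\langle x_i,y_j\rangle$ with $x_i,y_j\in\mathbb R^r$ and
$$\sum_i|x_i|^2\le m_1\rho^2,\qquad\sum_j|y_j|^2\le m_2r .$$
Let $I=\{i:|x_i|^2>\rho^2/\beta\}$ and $J=\{j:|y_j|^2>r/\beta\}$. Then $|I|\le\beta m_1$ and $|J|\le\beta m_2$. Define $x_i^\circ,y_j^\circ$ by setting the vectors indexed by $I$ and $J$ to zero, and let $\Delta^\circ_{ij}=\langle x^\circ_i,y^\circ_j\rangle$. These objects are used only in the analysis.

**Step II: Errors in the exceptional rows and columns.** Let $\omega=\min\{1/U,1/(4a)\}$, so that $|\varphi_F(\omega)|\ge1/2$ and $|\omega\Delta_e|\le1/2$. Define $\nu$ and $\hat\varphi$ from $G$ as before. Since $\int x^2d\nu\le4\rho^2$,
$$\max\{\cos\tfrac12,\,1-C\rho^2\}\le|\varphi_\nu(\omega)|\le1,\qquad|\arg\varphi_\nu(\omega)|\le\min\{\tfrac12,C\rho\}.$$
Our first event is $|\hat\varphi(\omega)-\varphi_\nu(\omega)\varphi_F(\omega)|\le Cn^{-1/2}$. Put $\hat\theta=\arg\hat\varphi(\omega)$ and $\psi=\arg\varphi_F(\omega)-\hat\theta$ modulo $2\pi$. On this event, for large $D$,
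$$\big||\hat\varphi(\omega)|-|\varphi_F(\omega)|\big|\le C\rho^2,\qquad|\psi|\le\min\{1,C\rho\}.$$

In the rest of this step, sums over $j$ run over $\{j:(i,j)\in G\}$. Define
$$Z_i=\sum_j\big(p|\hat\varphi(\omega)|-B_{ij}\cos(\omega R_{ij}-\hat\theta)\big),\qquad E_i=\sum_j\Delta_{ij}^2 .$$
Let $\zeta_i$ be $\sum_jB_{ij}\mathrm e^{\mathrm i\omega R_{ij}}$ minus its expectation. Then
$$Z_i=p\sum_j\Big(|\varphi_F(\omega)|\big(1-\cos(\omega\Delta_{ij}+\psi)\big)+|\hat\varphi(\omega)|-|\varphi_F(\omega)|\Big)-\operatorname{Re}(\mathrm e^{-\mathrm i\hat\theta}\zeta_i).$$
As $1-\cos y\asymp y^2$ for $|y|\le3/2$, it follows that
$$cpE_i-Cpm_2\rho^2-|\zeta_i|\le Z_i\le CpE_i+Cpm_2\rho^2+|\zeta_i|.\tag{7.4}$$

Set $z=pm_2D^{-1/2+\eta}$ and $S_1=\sum_i(Z_i-z)_+$. Rosenthal's inequality and $pm_2\ge D\ge1$ give $\mathbb E|\zeta_i|^s\le C(pm_2)^{s/2}$. Hence
$$\mathbb E(|\zeta_i|-z)_+\le Cz^{1-s}(pm_2)^{s/2}\le Cpm_2/D .$$
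Our second event is $\sum_i(|\zeta_i|-z)_+\le Cd$. Summing the upper bound in (7.4) over all rows, and using $d\le n\rho^2$, gives $S_1\le Cn\rho^2$. Summing the lower bound over $I$ gives
$$cp\sum_{i\in I}E_i\le S_1+Cd+n\beta\big(2D^{-1/2+\eta}+C\rho^2\big)\le S_1+Cd+CD^{-\eta}n\rho^2,\tag{7.5}$$
because $D^{-1/2}\le\rho\le C$. On a third event, the analogous column statistic $S_2$ satisfies the same bounds with $J$ in place of $I$.

**Step III: A statistic for the remaining errors.** Choose a constant $K$ such that $\bar R_e=[R_e]_K$ satisfies $|\mathbb E\bar R_e-\Delta_e|\le\delta/16$. This is possible because $(|y|-K)_+\le y^2/(4K)$. Fix $\lambda>0$ with $\lambda K\le1$ and $\lambda K^2\le\delta/16$.

Under a measure $\Pi$, let $g_i,g'_j$ be independent standard normal vectors in $\mathbb R^r$. Put
$$X_{ij}=D^{-3\eta}r^{-1/2}\langle g_i,g'_j\rangle,\qquad W_e=\operatorname{sign}(X_e)\mathbf 1\{|X_e|>\delta/2\},$$
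$$S_0=\log\mathbb E_\Pi\exp\Big(\lambda\sum_{e\in G}\big(B_eW_e\bar R_e-p\delta W_e^2/4\big)\Big).$$
For $u\in\{0,\pm1\}$, the inequality $\mathrm e^y\le1+y+y^2$ on $[-1,1]$ gives
$$\log\mathbb E\exp\big(\lambda(B_eu\bar R_e-p\delta u^2/4)\big)\le\lambda p\,(u\Delta_e-\delta u^2/8)\le2\lambda p\Delta_e^2/\delta .$$
By Fubini's theorem and Markov's inequality, $S_0\le Cn\rho^2$ on a fourth event.

**Step IV: A lower bound for $S_0$.** We use a Gaussian change of measure, as in PAC-Bayesian margin bounds [14]. Put
$$\tau_1^2=\beta D^{-\eta}/r,\qquad\tau_2^2=\beta D^{-\eta}/\rho^2,$$
so that $\tau_1\tau_2=D^{-3\eta}r^{-1/2}$. Under $\Pi'$ let $g_i=x_i^\circ/\tau_1+\xi_i$ and $g'_j=y_j^\circ/\tau_2+\xi'_j$, where the $\xi_i,\xi'_j$ are independent standard normal vectors. Then
$$\mathrm{KL}(\Pi'\|\Pi)\le\frac{dr\rho^2D^\eta}{2\beta}=\tfrac12dr\rho D^{3\eta}\le n\rho^2D^{\gamma-1/2+3\eta}=D^{-\eta}n\rho^2 .$$
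Under $\Pi'$,
$$X_{ij}-\Delta^\circ_{ij}=\tau_1\langle\xi_i,y_j^\circ\rangle+\tau_2\langle x_i^\circ,\xi_j'\rangle+\tau_1\tau_2\langle\xi_i,\xi_j'\rangle .$$
Each of the three terms has $L^s$ norm at most $CD^{-\eta/2}$. Thus $|X_e-\Delta_e^\circ|\le\delta/8$, except with $\Pi'$-probability at most $C/D$.

Suppose this inequality holds. If $W_e\ne0$, then $\Delta_e^\circ=\Delta_e$ and $W_e\Delta_e\ge3\delta/8$. If $|\Delta_e^\circ|>\delta$, then $W_e\neq0$. Consequently
$$\mathbb E_{\Pi'}\big[W_e\,\mathbb E\bar R_e-\delta W_e^2/4\big]\ge\tfrac\delta2\mathbf 1\{|\Delta_e^\circ|>\delta\}-C/D .$$
The numbers $\mathbb E_{\Pi'}W_e\in[-1,1]$ do not depend on the data. So $\sum_{e\in G}(\mathbb E_{\Pi'}W_e)B_e\bar R_e$ has variance at most $K^2n$. On a fifth event it is within $C\sqrt n\le Cd$ of its mean. Jensen's inequality gives $\log\mathbb E_\Pi\mathrm e^{H}\ge\mathbb E_{\Pi'}H-\mathrm{KL}(\Pi'\|\Pi)$ for bounded $H$, and therefore
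$$cp\,\#\{e\in G:|\Delta_e^\circ|>\delta\}\le S_0+Cd+D^{-\eta}n\rho^2 .\tag{7.6}$$

Every position with $|\Delta_e|>\delta$ is counted in (7.6), or lies in a row of $I$ or a column of $J$. By (7.5), its column analogue and (7.6), both claims hold with
$$\hat\pi=C\big((S_0)_++S_1+S_2+d\big)/n .\qquad∎$$

### 7.3 Proof of Theorem 4.3

The bounds (7.1)–(7.3) remain valid. Comparing Taylor expansions, and using $v_l^{3/2}\le\int|x|^3d\nu_l^0$, gives
$$\big\|\varphi_{\nu_l^0}-\mathrm e^{-v_lt^2/2}\big\|_w\le\|t^3\|_w\int|x|^3d\nu_l^0 .$$
Choose $\delta>0$ with $\delta^2\le v_0$ and $4\delta\|t^3\|_w\le\kappa$. For large $D$, (7.1) and (7.2) give $v_l+\mu_l^2\le\delta^2$. Therefore
$$\int|x|^3d\nu_l^0\le2\delta v_l+(4a)^3\nu_l(|x|>\delta).$$
Condition $(S_0)$ now implies $T_l\ge\kappa v_l/2-C\nu_l(|x|>\delta)$.

The matrix $\Delta^l$ has rank at most $2k$, so Proposition 4.2 applies conditionally. With (7.2) and (7.3) we obtain
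$$\ell(\hat M,M)\le C\sum_l(Q_l+\hat\pi_l)+CD^{-\eta}(\ell_1+\ell_2).$$
Each entry of $\hat M-\hat M^l$ is zero or, up to sign, the corresponding entry of $\hat M^1-\hat M^2$. Thus
$$\ell_l\le2\ell(\hat M,M)+2\ell(\hat M^1,\hat M^2).$$
For large $D$ the term $\ell(\hat M,M)$ can be absorbed on the left, which proves coverage. Every term in the squared radius is at most $C(\ell_1+\ell_2+1/D)$, so (7.1) proves adaptivity. The events used fail with total probability at most $7\alpha/10$. ∎

### 7.4 Proofs of Theorems 5.1 and 5.2

We use a standard reduction. Suppose that a random matrix $M$ satisfies $M\in\mathcal A(a,k)$ and $\ell(M,0)\ge\rho^2$ with probability tending to one. Suppose also that, for a sequence $\vartheta\to\vartheta_0$, the mixture $\mathbb E\,\mathbb P_{M,\vartheta}$ is at vanishing total variation distance from $\mathbb P_{0,\vartheta_0}$. Under the mixture, $C_n$ contains a matrix $A$ with $\ell(A,0)\ge\rho^2$ with probability at least $1-\alpha-o(1)$. The same is then true under $\mathbb P_{0,\vartheta_0}$, where $C_n$ also contains $0$ with probability at least $1-\alpha$. This gives the assertion, so it remains to construct the mixtures.

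Norms, inner products and $O(\cdot)$ terms for functions refer to $L^2(F_{\vartheta_0})$. Let $h$ be the vector in the tangency relation. Put
$$g=h\cdot\nabla_\vartheta\Phi(\vartheta_0,0),\qquad \Xi(\vartheta,x)=\int_0^1(1-u)\,\partial_x^2\Phi(\vartheta,ux)\,du .$$
Then $\Phi(\vartheta,x)=\Phi(\vartheta,0)+x\partial_x\Phi(\vartheta,0)+x^2\Xi(\vartheta,x)$, and $\Xi$ is locally Lipschitz. The map $f\mapsto\int\mathrm e^{\mathrm ity}f(y)F_{\vartheta_0}(dy)$ is injective and sends $\Phi(\vartheta,x)$ to $\mathrm e^{\mathrm itx}\varphi_\vartheta(t)$. Tangency therefore means that
$$g=\int\Xi(\vartheta_0,x)\,\Lambda(dx).\tag{7.7}$$

**Proof of Theorem 5.1.** Let $\vartheta=\vartheta_0-\rho^2h$, let $f_\pm=f_\vartheta(\cdot\mp\rho)$, and let $\bar f=(f_++f_-)/2$. By (7.7) with $\Lambda=\delta_0$, the $C^4$ map $u\mapsto\Phi(\vartheta_0-u^2h,u)$ has second derivative zero at $u=0$. Hence
$$\|f_\pm/f_{\vartheta_0}-1\|=O(\rho),\qquad\|\bar f/f_{\vartheta_0}-1\|=O(\rho^4).$$
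Let $\bar{\mathbb P}$ be the law of the data when the observed values are i.i.d. with density $\bar f$. Then
$$1+\chi^2(\bar{\mathbb P}\|\mathbb P_{0,\vartheta_0})\le(1+Cp\rho^8)^{m^2}\to1 .$$

Write $f_\pm=(1\pm\psi)\bar f$, so that $\int\psi\bar f=0$. The triangle inequality for the Hellinger distance gives
$$\tau:=\int\psi^2\bar f\le\int\big(\sqrt{f_+}-\sqrt{f_-}\big)^2=O(\rho^2).$$
Take $M=\rho S$, where $S$ is the random sign matrix of Lemma 8.2. Then $\ell(M,0)=\rho^2$, and $M\in\mathcal A(a,k)$ for large $m$. Given $S$, the likelihood ratio with respect to $\bar{\mathbb P}$ is $\prod_e(1+B_eS_e\psi(Y_e))$. With $S'$ an independent copy of $S$,
$$1+\chi^2(\mathbb E\,\mathbb P_{M,\vartheta}\|\bar{\mathbb P})=\mathbb E\prod_e(1+p\tau S_eS'_e).$$
Since $p\tau=o(\sqrt k/m)$, this tends to one by Lemma 8.2. ∎

**Proof of Theorem 5.2.** Put $\lambda=L/k$ and $\pi=k/(2m)$. The hypotheses imply that $m\lambda^2$ and $L^3/k$ tend to zero.

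*Step I: The law of the entries.* Draw $x$ from $\Lambda$. Let $x'=x$ if $|x|\ge\sqrt\lambda$, and $x'=\sqrt\lambda$ otherwise. Set $\xi=x'$ with probability $\lambda/(x'^2+\lambda)$, and $\xi=-\lambda/x'$ otherwise. Given $x$, the variable $\xi$ has mean zero and variance $\lambda$. Also $|\xi|\le a$ for large $m$. Direct computation gives
$$\mathbb E\big[\xi^2|\xi-x'|\ \big|\ x\big]=\lambda^2/|x'|\le\lambda^{3/2},\qquad|x'-x|\le2\sqrt\lambda .$$
Let $\vartheta=\vartheta_0-\pi\lambda h$. The Lipschitz property of $\Xi$ and (7.7) yield
$$\mathbb E\Phi(\vartheta,\xi)=\Phi(\vartheta,0)+\lambda g+O(\lambda^{3/2}),\qquad\Phi(\vartheta,0)=1-\pi\lambda g+O(\pi^2\lambda^2).\tag{7.8}$$

*Step II: The prior.* Declare each row active with probability $\pi$, independently. Fill the active rows with independent copies of $\xi$ and the other rows with zeros. With probability tending to one there are between $k/3$ and $k$ active rows. Given them, $\|M\|_F^2$ has mean at least $Lm/3$ and variance at most $a^2$ times its mean. So, with probability tending to one, $M\in\mathcal A(a,k)$ and $\ell(M,0)\ge L/(4m)$.

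*Step III: The second moment.* Given the status of a row, its $m$ observations are i.i.d. Their likelihood ratio $1+H$ is the first expression in (7.8) for an active row, and the second for an inactive one. Averaging over the status, the terms in $g$ cancel, and
$$\|H\|\le C\lambda,\qquad\mathbb E\|H\|^2\le C\pi\lambda^2,\qquad\|\mathbb EH\|\le C\pi\lambda^{3/2}.$$
Let $H'$ be an independent copy of $H$. Since $m\lambda^2\to0$, the second moment of the likelihood ratio of one row is
$$\mathbb E(1+\langle H,H'\rangle)^m\le\mathbb E\mathrm e^{m\langle H,H'\rangle}\le1+m\|\mathbb EH\|^2+m^2(\mathbb E\|H\|^2)^2 .$$
The rows are independent, so
$$1+\chi^2(\mathbb E\,\mathbb P_{M,\vartheta}\|\mathbb P_{0,\vartheta_0})\le\exp\big(Cm^2\pi^2\lambda^3+Cm^3\pi^2\lambda^4\big)\le\exp\big(CL^3/k+CL^4m/k^2\big)\to1 .\qquad∎$$

### 7.5 Proofs of Theorem 2.4 and Corollary 2.5

The existence statements of Theorem 2.4 follow from Lemma 8.1 and Theorems 4.1 and 4.3. For the converses take $n=m^2$ and $\alpha<1/3$. If $\delta_0$ is tangent and $\gamma>0$, apply Theorem 5.1 with $k=\lfloor\min\{D^\gamma,\sqrt m\}\rfloor$. If some $\Lambda$ is tangent and $\gamma>1/2$, apply Theorem 5.2 with $k=\lfloor D^\gamma\rfloor$ and $a$ large. In both cases the squared diameter at $M=0$ is of larger order than $1/D$, with probability at least $1-2\alpha-o(1)>\alpha$.

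For the corollary, let $\varphi$ be the characteristic function of $\xi$. It has two bounded continuous derivatives, so the family $\varphi(\sigma\,\cdot)$ is regular. Tangency of $\Lambda$ at $\sigma$ reads
$$\Psi_\Lambda(t)\varphi(\sigma t)=h\,t\varphi'(\sigma t).$$
Letting $t\to0$ gives $h=1/(2\sigma)$. Solving the differential equation gives
$$\varphi(\sigma t)=\exp\Big(2\sigma^2\int_0^t\frac{\Psi_\Lambda(u)}u\,du\Big).\tag{7.9}$$
For $\Lambda=\delta_0$ this holds exactly when $\xi$ is Gaussian. The Gaussian family is smooth, so parts 1 and 2 follow.

For any compactly supported $\Lambda$, the right side of (7.9) extends to an entire function without zeros. A characteristic function with an entire extension belongs to a law with all exponential moments, and the extension is $\mathbb E\mathrm e^{\mathrm iz\xi}$ [15, Chapter 7]. If $\xi$ is sub-Gaussian, this function has order at most two. By Hadamard's factorisation theorem it is then the exponential of a quadratic, so $\xi$ is Gaussian. Under the hypotheses of part 3, therefore, no $\Lambda$ is tangent. ∎

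## 8 Auxiliary results

### 8.1 Proof of Proposition 3.1

We use the following consequence of [1, Corollary 3.12 and Remark 3.13], obtained by self-adjoint dilation. Suppose an $m_1\times m_2$ matrix has independent centred entries bounded by $b$, and the variances in each row and column sum to at most $\sigma^2$. Then its expected operator norm is at most $C(\sigma+b\sqrt{\log d})$.

Let $B'_e$ be the sampling indicators. Put $K=a+\sqrt{D/\log d}$ and $X_e=2B'_e[Y_e]_K/p$. Since $\log^2d\le D\le pd$, the quoted bound gives
$$\mathbb E\|X-\mathbb EX\|\le C\sqrt{d/p}.$$
We have $\mathbb EX_e=g(M_e)$, where $g(x)=\mathbb E[x+\epsilon]_K$. For $|x|\le a$,
$$|g(x)-x-g(0)|\le a\,\mathbb P(|\epsilon|>K-a)\le aU^2D^{-1/2}.$$
Let $M'$ be $M$ with $g(0)$ added to every entry. Then $\|\mathbb EX-M'\|\le aU^2\sqrt{d/p}$. So, with probability at least $1-\alpha/2$, we have $\|X-M'\|\le\lambda:=C\sqrt{d/p}$.

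Obtain $X'$ from $X$ by deleting the singular values that are at most $2\lambda$. On this event $\operatorname{rank}(X')\le\operatorname{rank}(M')\le\operatorname{rank}(M)+1$ and $\|X'-M'\|\le3\lambda$. Hence
$$\ell(X',M')\le C(\operatorname{rank}(M)+1)/D .$$
Add a constant to $X'$ so that its average entry becomes $(2/n)\sum_eB'_eY_e$. This is an unbiased estimate of the average entry of $M$, with variance at most $C/n$. With probability at least $1-\alpha$, the resulting matrix has loss at most $\ell(X',M')+C/n$ relative to $M$. Clipping its entries to $[-a,a]$ does not increase the loss. ∎

### 8.2 From tangency to separation

**Lemma 8.1.** *Consider a regular family, a compact set $\Theta_0\subset\Theta$ and $b\ge0$. If no $\Lambda$ supported in $[-b,b]$ is tangent at a point of $\Theta_0$, then $\{F_\vartheta:\vartheta\in\Theta_0\}$ satisfies $(S_b)$.*

*Proof.* Otherwise there are $\vartheta_j,\vartheta'_j\in\Theta_0$ and $\nu_j\in\mathcal N_b$, with variances $0<v_j\to0$, such that
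$$\|\varphi_{\nu_j}\varphi_{\vartheta_j}-\varphi_{\vartheta'_j}\|_w=o(v_j).$$
We have $\varphi_{\nu_j}=1+v_j\Psi_{\Lambda_j}$, where $\Lambda_j(dx)=x^2\nu_j(dx)/v_j$. Pass to a subsequence along which $\Lambda_j$ converges weakly to some $\Lambda$ on $[-b,b]$, $\vartheta_j\to\vartheta$, and $\varphi_{\vartheta_j}\to\varphi_\vartheta$ almost everywhere. For $b=0$ the limit is $\Lambda=\delta_0$. As $|\Psi_{\Lambda_j}(t)|\le t^2/2$, dominated convergence gives
$$(\varphi_{\vartheta'_j}-\varphi_{\vartheta_j})/v_j\to\Psi_\Lambda\varphi_\vartheta\quad\text{in }\mathcal H .$$
Injectivity and compactness imply $\vartheta'_j\to\vartheta$. Since the derivative is continuous and injective, $(\vartheta'_j-\vartheta_j)/v_j$ is bounded. Any of its limit points $h$ satisfies $h\cdot\nabla\varphi_\vartheta=\Psi_\Lambda\varphi_\vartheta$, a contradiction. ∎

### 8.3 A second moment bound

**Lemma 8.2.** *Let $m\to\infty$ and $1\le k\le\sqrt m$. There is a random $m\times m$ sign matrix $S$ of rank at most $k$ such that, for an independent copy $S'$ and any $0\le x=o(\sqrt k/m)$,*
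$$\mathbb E\prod_e(1+xS_eS'_e)\le1+o(1).$$

*Proof.* Let $z_1,\dots,z_m$ be independent uniform labels in $[k]$, conditioned on the event that no label occurs more than $2m/k$ times. By Chernoff's bound this event has probability $1-o(1)$. Put $S_{ij}=u_{i,z_j}w_j$, where all $u_{i,r}$ and $w_j$ are independent uniform signs. Primes refer to the copy. Define $k\times k$ matrices by
$$\Gamma_{rs}=\sum_jw_jw'_j\mathbf 1\{z_j=r,z_j'=s\},\qquad N_{rs}=\sum_j\mathbf 1\{z_j=r,z_j'=s\}.$$
Absolute row and column sums of $\Gamma$ are at most $2m/k$, so $\|\Gamma\|\le2m/k$.

Write $\varepsilon=xm/\sqrt k\to0$ and $\beta=\operatorname{artanh}x$. For a sign $y$ we have $1+xy=\sqrt{1-x^2}\,\mathrm e^{\beta y}$. The expectation in the lemma therefore equals
$$(1-x^2)^{m^2/2}\,\mathbb E\big[(\mathbb E_{u,u'}\mathrm e^{\beta u^T\Gamma u'})^m\big],$$
where $u,u'$ are uniform in $\{\pm1\}^k$. Replacing $u'$ and then $u$ by standard normal vectors increases the inner expectation, to $\det(I-\beta^2\Gamma\Gamma^T)^{-1/2}$.

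For large $m$ we have $\beta^2\|\Gamma\|^2\le\omega:=5\varepsilon^2/k\le1/2$. As $-\log(1-y)\le y+y^2$ on $[0,1/2]$, the $m$-th power of the inner expectation is at most $\exp(t\|\Gamma\|_F^2)$, where
$$t=m\beta^2(1+\omega)/2=O(\varepsilon^2k/m).$$
Given the labels, the $\Gamma_{rs}$ are independent sums of $N_{rs}$ uniform signs, and $tN_{rs}=O(\varepsilon^2)$. Hence
$$\mathbb E[\mathrm e^{t\Gamma_{rs}^2}\mid z,z']\le(1-2tN_{rs})^{-1/2}\le\exp(tN_{rs}+2t^2N_{rs}^2).$$
Moreover $\sum N_{rs}=m$ and $(1-x^2)^{m^2/2}\mathrm e^{tm}\le\mathrm e^{O(\varepsilon^4)}$.

It remains to bound $\mathbb E\exp(2t^2\sum N_{rs}^2)$. Removing the conditioning on the labels costs a factor $1+o(1)$. Reveal the pairs $(z_j,z'_j)$ one at a time. Each increases $\sum N_{rs}^2$ by $1+2N'$, where $N'\le m$ has conditional mean at most $m/k^2$. Since $k\le\sqrt m$, we have $4t^2m\le1$ for large $m$. Using $\mathrm e^y\le1+2y$ on $[0,1]$, the expectation is at most
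$$\exp(2t^2m+8t^2m^2/k^2)=\mathrm e^{O(\varepsilon^4)}.\qquad∎$$
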